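\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,d\mu}
\DeclareMathOperator{\Deg}{Deg}
\numberwithin{equation}{section}

\title[Li-Yau inequalities on infinite graphs]{Li-Yau inequalities on infinite graphs:\\ completeness and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
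Dier, Kassmann and Zacher proved a logarithmic Li-Yau inequality on finite
graphs that satisfy their condition CD($F$;0). We characterize the locally
finite graphs with this condition on which the inequality holds for all positive
solutions of the heat equation. Under a mild growth assumption on $F$, they are
exactly the complete ones. For Ricci-flat graphs of degree $D$ we lower the
large-time bound from $(D-1)/(2t)$ to the optimal $\lfloor D/2\rfloor/(2t)$ and
obtain the optimal exponent in the Harnack inequality. For a subclass containing
all Abelian Cayley graphs we find the best bound at every time.
\end{abstract}

\maketitle

\section{Introduction}

Pointwise estimates for positive solutions of the heat equation are one of the
main ways in which curvature enters analysis. Dier, Kassmann and Zacher
\cite{DKZ} developed such estimates on graphs. Their main theorem is limited to
finite graphs, and on a large $d$-dimensional discrete torus it produces the
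dimension $2d-1$ in place of $d$. The present work removes both limitations.

\medskip

We first recall the Riemannian model. On a complete $d$-dimensional manifold
with nonnegative Ricci curvature, Li and Yau \cite{LY} showed that every
positive solution of $\partial_tu=\Delta u$ satisfies
\begin{align}\label{eq:classical}
-\Delta\log u=|\nabla\log u|^2-\partial_t\log u\le\frac d{2t}.
\end{align}
Neither compactness nor a growth condition on $u$ is needed, and the constant is
attained on $\R^d$. Integrating \eqref{eq:classical} gives a Harnack inequality
with the factor $(t_2/t_1)^{d/2}$.

\medskip

Throughout, $G=(V,E)$ is a connected, locally finite graph with at least two
vertices, with edge weights $w_{xy}=w_{yx}>0$ and a measure
$\mu:V\to(0,\infty)$. For $H:\R\to\R$ and $v\in\R^V$ let
\[
\Psi_H(v)(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}H\big(v(y)-v(x)\big),\qquad
\Deg(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}.
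\]
The choices $H(s)=s$ and $H(s)=s^2/2$ give the Laplacian $\Delta v$ and the
carr\'e du champ $\Gamma(v)$. We put $L=-\Delta$ and $\Ups(s)=e^s-1-s$. For
positive $u$,
\begin{align}\label{eq:chain}
\frac{\Delta u}u=\Psi_{\Ups'}(\log u)=\Delta\log u+\Psi_\Ups(\log u).
\end{align}
A \emph{solution} is a function $u:[0,\infty)\times V\to\R$, of class $C^1$ in
time, with $\partial_tu=\Delta u$.

The following notions are from \cite{DKZ}. A \emph{CD-function} is a continuous
$F:[0,\infty)\to[0,\infty)$ such that $F(0)=0$, $F(a)/a$ is strictly increasing,
and $1/F$ is integrable at infinity. Its \emph{relaxation function} $\varphi$ is
defined by $\int_{\varphi(t)}^\infty da/F(a)=t$; it decreases from $\infty$ to
$0$. The graph satisfies \emph{CD($F$;0)} if, for all $v\in\R^V$ and $x\in V$,
\[
Lv(x)>0\ \text{ and }\ Lv(x)\ge\max_{y\sim x}Lv(y)
\quad\Longrightarrow\quad\Delta\Psi_{\Ups'}(v)(x)\ge F\big(Lv(x)\big).
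\]
By \cite[Theorem 1.1]{DKZ}, positive solutions on a finite graph with CD($F$;0)
satisfy
\begin{align}\label{eq:LY}
-\Delta\log u=\Psi_\Ups(\log u)-\partial_t\log u\le\varphi(t)
\quad\text{in }(0,\infty)\times V.
\end{align}

Following \cite{HL}, we call $G$ \emph{complete} if there are finitely supported
$\zeta_k:V\to[0,1]$ with $\zeta_k\to1$ pointwise and
$\|\Gamma(\zeta_k)\|_\infty\to0$. This is the analogue of geodesic completeness
and has nothing to do with the graphs $K_n$. We call $G$ \emph{Feller} if its
minimal heat kernel $p_t(x,\cdot)$ vanishes at infinity for all $t>0$ and
$x\in V$. Our first result says exactly how far \eqref{eq:LY} extends.

\begin{theorem}\label{thm:main}
Let $G$ satisfy CD($F$;0), and let $\varphi$ be the relaxation function of $F$.
\begin{itemize}
\item[(i)] If $\inf\mu>0$ or $\sup\Deg<\infty$, then \eqref{eq:LY} holds for all
positive solutions.
\item[(ii)] Suppose that
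\begin{align}\label{eq:growth}
\int_1^\infty\frac{\sqrt a}{F(a)}\,da<\infty.
\end{align}
Then \eqref{eq:LY} holds for all positive solutions if and only if $G$ is
complete.
\item[(iii)] For arbitrary $F$, \eqref{eq:LY} holds for all positive solutions
if and only if $G$ is complete and Feller. Completeness alone gives
\eqref{eq:LY} for all bounded positive solutions.
\end{itemize}
\end{theorem}

Part (i) covers the combinatorial and the normalized Laplacian of every locally
finite graph. Condition \eqref{eq:growth} holds for quadratic $F$ and for the
exponentially growing functions in the examples of \cite{DKZ}. Completeness is
not automatic: the graph in Example \ref{exa:incomplete} satisfies CD($F$;0)
with a quadratic $F$ and violates \eqref{eq:LY}.

\medskip

The principal examples in \cite{DKZ} are the Ricci-flat graphs of Chung and Yau
\cite{CY}, see Section \ref{sec:flat}. We always consider them with $w\equiv1$,
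$\mu\equiv1$ and degree $D\ge2$. For these graphs the relaxation function of
\cite{DKZ} behaves like $(D-1)/(2t)$ as $t\to\infty$. On $\Z^d$ the underlying
CD-function cannot be improved \cite[Theorem 3.18]{DKZ}, but the Li-Yau
inequality can.

\begin{theorem}\label{thm:flat}
There is a constant $C_D$, depending only on $D$, such that every positive
solution on a finite or infinite Ricci-flat graph of degree $D$ satisfies
\[
-\Delta\log u\le\frac{\lfloor D/2\rfloor}{2t}+\frac{C_D}{t^{5/4}}
\quad\text{in }(0,\infty)\times V.
\]
For no $D$ can $\lfloor D/2\rfloor$ be replaced by a smaller number.
\end{theorem}

The standard Ricci-flat graphs are \emph{parallel} in the sense of Definition
\ref{def:parallel}. This includes every Cayley graph whose generating set is
closed under conjugation. If the set consists of $n$ pairs $s\ne s^{-1}$ and
$D-2n$ involutions, the graph is of \emph{type} $n$.

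\begin{theorem}\label{thm:bessel}
On a parallel Ricci-flat graph of degree $D$ and type $n$, every positive
solution satisfies
\[
-\Delta\log u\le2n\log\frac{I_0(2t)}{I_1(2t)}+(D-2n)\log\coth t
\quad\text{in }(0,\infty)\times V,
\]
where $I_k$ is the modified Bessel function. On $\Z^n\times\{0,1\}^{D-2n}$ the
bound is optimal for every $t>0$.
\end{theorem}

The error term in Theorem \ref{thm:flat} is integrable at infinity. This leads
to the Euclidean exponent in the Harnack inequality.

\begin{theorem}\label{thm:harnack}
There is a constant $C_D'$ such that, for every positive solution on a
Ricci-flat graph of degree $D$, all $0\le t_1<t_2$ and all $x_1,x_2\in V$,
\[
u(t_1,x_1)\le C_D'\,u(t_2,x_2)
\Big(\frac{1+t_2}{1+t_1}\Big)^{\lfloor D/2\rfloor/2}
\exp\Big(\frac{2\,d(x_1,x_2)^2}{t_2-t_1}\Big),
\]
where $d$ is the graph distance. The exponent $\lfloor D/2\rfloor/2$ is optimal.
\end{theorem}

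\begin{remark}
Two points remain open. We do not know whether \eqref{eq:growth} is needed in
Theorem \ref{thm:main}(ii), that is, whether the Feller property in (iii) is
always redundant. Nor do we know whether
$-\Delta\log u\le D\log(I_0(2t)/I_1(2t))$ holds on all Ricci-flat graphs. The
exponent $5/4$ is not claimed to be optimal.
\end{remark}

We now place these results in the literature. Li-Yau inequalities for $\sqrt u$
under exponential curvature conditions were introduced in \cite{BHLLMY}; on
$\Z^d$ they give the Harnack exponent $2d$, where Theorem \ref{thm:harnack}
gives $d/2$. Gong, Lin, Liu and Yau \cite{GLLY} treat unbounded Laplacians under
the condition CDE$'$. They assume both completeness and $\inf\mu>0$, and
consider initial data in $\ell^p$. The logarithmic inequality was first proved
by M\"unch \cite{Mu18} on finite graphs, under a condition CD$\log(n,0)$. Zhang
\cite{Zh} obtains it for bounded data on graphs with $\sup\Deg<\infty$,
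$\sup\mu<\infty$ and $\inf w>0$. Kr\"ass, Weber and Zacher \cite{KWZ} treat
bounded solutions for long-range jump operators on $\Z$ under the condition
CD$_\Ups(0,F)$. These two conditions impose an inequality on every function at
every vertex, and they imply CD($2a^2/n$;0) and CD($2F$;0), respectively. Under
the Bakry-\'Emery condition, Li-Yau inequalities are known for a modified,
nonlinear heat equation \cite{Mu19,RP}; see \cite{GHH} for recent applications
of that equation.

For infinite Ricci-flat graphs, \cite{DKZ} contains \eqref{eq:LY} only in the
case of $\Z$, and a weaker inequality with a parameter $\alpha\in(0,1)$ in
general. Weber and Zacher \cite{WZ} reduce Li-Yau inequalities to the heat
kernel, assuming that the solution is represented by it, and obtain the sharp
bound on $K_n$. For $\Z^d$, the leading term $d/(2t)$ can also be derived from
their principle and the result for $\Z$. A general Ricci-flat graph has no
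product structure to which this would apply.

\medskip

The difficulty in Theorem \ref{thm:main} is that CD($F$;0) gives information
only at exact local maxima of $Lv$. On an infinite graph these need not exist,
and a cut-off function produces only approximate ones. We solve an obstacle
problem instead. Its solution $z$ satisfies $Lz\le c$ everywhere and $Lz=c$ off
the contact set, so each vertex off the contact set is an exact maximum. We then
show that $e^z$ is a supersolution of the resolvent equation. This use of an
envelope is modeled on the convexity argument of Alvarez, Lasry and Lions
\cite{ALL}.

\medskip

Section \ref{sec:basic} collects facts on the heat semigroup and proves a
Liouville theorem. Theorem \ref{thm:main} is proved in Section
\ref{sec:infinite}, Theorems \ref{thm:flat} and \ref{thm:bessel} in Section
\ref{sec:flat}, and Theorem \ref{thm:harnack} in Section \ref{sec:harnack}.

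\section{Basic estimates}\label{sec:basic}

We write $\int f\dm=\sum_xf(x)\mu(x)$ and $\ell^p=\ell^p(\mu)$, and $C_0(V)$
denotes the functions vanishing at infinity. Orient each edge $e=xy$ in some way
and put $\nabla f=f(y)-f(x)$. Let $\Gamma(f,g)$ be the polarization of $\Gamma$,
and let
\[
\cE(f,g)=\sum_{e\in E}w_e\nabla f\,\nabla g=\int\Gamma(f,g)\dm,\qquad
\cE(f)=\cE(f,f).
\]
If $g$ has finite support, then $\cE(f,g)=\int gLf\dm=\int fLg\dm$. We often use
\begin{align}\label{eq:double}
\Ups(2s)=2\Ups(s)+(e^s-1)^2.
\end{align}
It implies $\Ups(s)\ge(e^{s/2}-1)^2$, so \eqref{eq:chain} gives, for positive
$u$,
\begin{align}\label{eq:sqrt}
2\Gamma(\sqrt u)\le u\Psi_\Ups(\log u)=\Delta u+uL\log u.
\end{align}

\subsection{The heat semigroup}
The following facts are standard, see \cite{KLW}. The minimal heat semigroup
$P_tf(x)=\int p_t(x,\cdot)f\dm$ has a positive symmetric kernel, and $P_t1\le1$.
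The resolvent $R_\tau f=\int_0^\infty e^{-s}P_{\tau s}f\,ds$ is a contraction on
$\ell^1$ and $\ell^\infty$, and $R_{t/N}^N\to P_t$ strongly on $\ell^2$.
Moreover:
\begin{itemize}
\item[(M1)] For bounded $f\ge0$ we have $(1-\tau\Delta)R_\tau f=f$, and
$R_\tau f\le z$ for every $z\ge0$ with $(1-\tau\Delta)z\ge f$.
\item[(M2)] For bounded $f$, the function $P_tf$ is a solution. Every solution
$u\ge0$ satisfies $P_tu(s)\le u(s+t)$.
\end{itemize}
If $u\ge0$ is a solution, then so is $P_tu(0)$, by monotone convergence. The
graph is \emph{stochastically complete} if $P_t1=1$ for all $t$, or equivalently
$R_11=1$. In this case (M2), applied to $\|u\|_\infty\pm u$, shows that every
bounded solution equals $P_tu(0)$.

\subsection{A Liouville theorem}
We need a standard Caccioppoli inequality, cf.\ \cite{HL}.

\begin{lemma}\label{lem:cacc}
Let $z\ge0$ satisfy $Lz\le c$. Then, for every finitely supported $\phi$,
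\[
\int\phi^2\Gamma(z)\dm\le2c\int z\phi^2\dm+4\int z^2\Gamma(\phi)\dm.
\]
\end{lemma}

\begin{proof}
Let a bar denote the mean over the two ends of an edge. Then
\[
\nabla z\,\nabla(z\phi^2)
=\overline{\phi^2}\,(\nabla z)^2+2\bar z\bar\phi\,\nabla z\,\nabla\phi
\ge\tfrac12\overline{\phi^2}\,(\nabla z)^2-2\,\overline{z^2}\,(\nabla\phi)^2.
\]
Sum over the edges and use $\cE(z,z\phi^2)\le c\int z\phi^2\dm$.
\end{proof}

Yau's Liouville theorem for nonnegative subharmonic functions in $L^p$, $p>1$,
has an analogue on graphs, but it fails for $p=1$, see \cite{Yau,HK}. Our
function will only lie in $\ell^1$. However, it will be dominated by a carr\'e
du champ, and this allows us to close Yau's argument.

\begin{lemma}\label{lem:liouville}
Let $G$ be complete, and let $h\in\ell^1$ satisfy $h\ge0$ and $\Delta h\ge0$.
Suppose that there is $M>0$ such that
\begin{align}\label{eq:hardy}
\int h\phi^2\dm\le M\Big(\cE(\phi)+\int\phi^2\dm\Big)
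\end{align}
for all finitely supported $\phi$. Then $h$ is constant.
\end{lemma}

\begin{proof}
Put $r=(1+h)^{1/3}$, $\Phi=r-1$ and $\chi=1-1/r$. Then $\Phi^2\le r^2\Phi\le h$.
Orient every edge $xy$ so that $h(y)\ge h(x)$. If $\nabla h>0$, then
\begin{align}\label{eq:edge}
\nabla h\,\nabla\chi\ge3(\nabla\Phi)^2,\qquad
\chi(y)^2\,\frac{\nabla h}{\nabla\chi}\le3\chi(y)^2r(y)^4\le3h(y)\Phi(y).
\end{align}
Let $\zeta:V\to[0,1]$ be finitely supported with
$\gamma:=\|\Gamma(\zeta)\|_\infty\le1$. On the edge $xy$ write
$m=\min\{\zeta(x),\zeta(y)\}$. Taylor's formula gives
$|\nabla\zeta^4|\le4m^3|\nabla\zeta|+6(\nabla\zeta)^2$. By Young's inequality
and \eqref{eq:edge},
\begin{align*}
\nabla h\,\nabla(\zeta^4\chi)
&\ge m^4\nabla h\,\nabla\chi-\chi(y)\,\nabla h\,|\nabla\zeta^4|\\
&\ge\tfrac12m^4\nabla h\,\nabla\chi
-(\nabla\zeta)^2\Big(8m^2\chi(y)^2\frac{\nabla h}{\nabla\chi}+6h(y)\Big)\\
&\ge\tfrac32m^4(\nabla\Phi)^2
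-24(\nabla\zeta)^2h(y)\big(\zeta(y)^2\Phi(y)+1\big).
\end{align*}
The final bound also holds if $\nabla h=0$. Set $\phi=\zeta^2\Phi$ and
$X=\int h\phi^2\dm<\infty$. Since $\cE(h,\zeta^4\chi)\le0$, summation yields
\begin{align}\label{eq:S}
S:=\sum_ew_e\,m^4(\nabla\Phi)^2\le32\gamma\int h(\phi+1)\dm
\le32\gamma\big(\sqrt{X\|h\|_1}+\|h\|_1\big).
\end{align}
From $|\nabla\phi|\le m^2\nabla\Phi+2\Phi(y)|\nabla\zeta|$ we get
$\cE(\phi)\le2S+16\|h\|_1$. Also $\int\phi^2\dm\le\|h\|_1$. Hence
\eqref{eq:hardy} gives $X\le M\big(64\sqrt{X\|h\|_1}+81\|h\|_1\big)$, so $X$ is
bounded independently of $\zeta$. Taking $\zeta=\zeta_k$ in \eqref{eq:S} and
letting $k\to\infty$, we find $\nabla\Phi=0$ on every edge.
\end{proof}

\section{Li-Yau inequalities on infinite graphs}\label{sec:infinite}

The proof of Theorem \ref{thm:main} passes through the following property of the
minimal semigroup:
\begin{align}\tag{H}\label{eq:H}
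L\log P_tf\le\varphi(t)\quad
\text{whenever $t>0$, $f\ge0$ and $0<P_tf<\infty$.}
\end{align}

\subsection{The estimate for the heat semigroup}
The main step concerns a single application of the resolvent.

\begin{proposition}\label{prop:step}
Let $G$ satisfy CD($F$;0), and suppose that $G$ is complete or $\inf\mu>0$. Let
$c,\tau>0$ and $0\le f\in\ell^1\cap\ell^\infty$. Then
\[
L\log(1+f)\le c+\frac{\tau F(c)}{1+2\tau c}\ \text{ on }V
\quad\Longrightarrow\quad L\log(1+R_\tau f)\le c\ \text{ on }V.
\]
\end{proposition}

\begin{proof}
Put $v_0=\log(1+f)$ and $v_1=\log(1+R_\tau f)$.

\emph{Step 1: the obstacle problem.} Let $z$ be the pointwise supremum of all
functions $\tilde z$ with $0\le\tilde z\le v_1$ and $L\tilde z\le c$. The
inequality $L\tilde z(x)\le c$ bounds $\tilde z(x)$ by an increasing function of
the values at the neighbors of $x$. Therefore $Lz\le c$. On $\Omega=\{z<v_1\}$
we have $Lz=c$, since otherwise we could raise $z$ at one vertex. Note that
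$z\in\ell^1\cap\ell^\infty$, because $0\le z\le R_\tau f$. Set
\[
g=\Psi_{\Ups'}(z)=e^{-z}\Delta e^z=\Psi_\Ups(z)-Lz\ge-c.
\]
Condition CD($F$;0) gives $\Delta g\ge F(c)$ on $\Omega$.

\emph{Step 2: a subharmonic function.} Let $H$ be the convex $C^1$ function that
equals $e^s$ for $e^s\le1+\tau c$ and is affine for larger $s$. Then
$H(s)\le e^s$ and $0<H'\le1+\tau c$. Define
\[
h_0=\tau g-1+H(v_0-z),\qquad h=\max\{h_0,0\}.
\]
On $\Omega$, convexity of $H$ and the hypothesis give
\[
\Delta h_0\ge\tau F(c)+H'(v_0-z)\,(c-Lv_0)
\ge\tau F(c)-(1+\tau c)\frac{\tau F(c)}{1+2\tau c}>0.
\]
Outside $\Omega$ we have $z=v_1$ and $\Delta e^z\le\Delta e^{v_1}$, so
$h_0\le e^{-v_1}(\tau\Delta e^{v_1}-e^{v_1}+e^{v_0})=0$. It follows that
$\Delta h\ge0$ on $V$, with strict inequality wherever $h>0$. Since
$g\le\Psi_\Ups(z)$ on $\Omega$, we also have
\begin{align}\label{eq:hbound}
0\le h\le\tau e^{\|z\|_\infty}\Gamma(z)+f.
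\end{align}

\emph{Step 3: $h$ vanishes.} Suppose that $G$ is complete. Lemma \ref{lem:cacc}
with $\phi=\zeta_k$ and Fatou's lemma give $\Gamma(z)\in\ell^1$, so
$h\in\ell^1$. Lemma \ref{lem:cacc} and \eqref{eq:hbound} also give
\eqref{eq:hardy}. By Lemma \ref{lem:liouville}, $h$ is constant, and so $h=0$.

Suppose instead that $\inf\mu>0$, so that $\ell^1\subset C_0(V)$. Then
$z_\eps=(z-\eps)_+$ has finite support, and
$\cE(z_\eps)\le\cE(z,z_\eps)\le c\|z\|_1$. Letting $\eps\to0$ gives
$\Gamma(z)\in\ell^1$, whence $h\in C_0(V)$. By Step 2, $h$ has no positive
maximum. Again $h=0$.

\emph{Step 4: conclusion.} We now know that
$H(v_0-z)\le1-\tau g\le1+\tau c$. Thus $H(v_0-z)=e^{v_0-z}$, and the first of
these inequalities reads $(1-\tau\Delta)(e^z-1)\ge f$. By (M1),
$e^z-1\ge R_\tau f$. Hence $z=v_1$ and $Lv_1\le c$.
\end{proof}

\begin{proposition}\label{prop:H}
Let $G$ satisfy CD($F$;0), and suppose that $G$ is complete or $\inf\mu>0$. Then
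\eqref{eq:H} holds.
\end{proposition}

\begin{proof}
Fix $t>0$ and a finitely supported $f\ge0$. Choose $A>\varphi(t)$ with
$L\log(1+f)\le A$. For $N\ge1$ let $\tau=t/N$ and define
\[
c_N=\varphi(t),\qquad c_{k-1}=c_k+\frac{\tau F(c_k)}{1+2\tau c_k}
\quad(1\le k\le N).
\]
We claim that $c_0>A$ for large $N$. Otherwise, along a subsequence, all $c_k$
lie in $[\varphi(t),A]$ and have spacing at most $\tau F(A)$. Then
\[
t=\sum_{k=1}^N(1+2\tau c_k)\frac{c_{k-1}-c_k}{F(c_k)}
\le\int_{\varphi(t)}^A\frac{da}{F(a)}+o(1),
\]
which contradicts the definition of $\varphi$. For large $N$, Proposition
\ref{prop:step} now gives $L\log(1+R_\tau^kf)\le c_k$ by induction on $k$.
Taking $k=N\to\infty$ yields $L\log(1+P_tf)\le\varphi(t)$. Replace $f$ by
$f/\eps$ and let $\eps\to0$. General $f$ follow by monotone convergence.
\end{proof}

\subsection{General positive solutions}
We next decide when every positive solution comes from the semigroup. The lemmas
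in this subsection do not use CD($F$;0).

\begin{lemma}\label{lem:sc}
Property \eqref{eq:H} implies stochastic completeness.
\end{lemma}

\begin{proof}
The function $W=\varphi(1)-\log P_11$ satisfies $\Delta W\le\varphi(1)\le W$.
Since $P_t1$ is nonincreasing in $t$, we have
$R_11\ge\frac12P_11\ge\frac12e^{-W}$. Let $\eps>0$ and $M=2e^{1/\eps}$. Then
$z=\eps W+(M+1)R_11-1$ is nonnegative and $(1-\Delta)z\ge M$. By (M1),
$z\ge MR_11$, that is, $\eps W+R_11\ge1$. Let $\eps\to0$.
\end{proof}

The idea of building cut-off functions from the semigroup in the next lemma is
taken from Keller and M\"unch \cite{KM}, who work under the Bakry-\'Emery
condition.

\begin{lemma}\label{lem:cutoff}
Assume \eqref{eq:H} and the Feller property. Then there are finitely supported
$\zeta_k:V\to[0,1]$ with $\zeta_k\to1$ pointwise and
$\|\Delta\zeta_k\|_\infty+\|\Gamma(\zeta_k)\|_\infty\to0$. In particular, $G$ is
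complete.
\end{lemma}

\begin{proof}
Exhaust $V$ by finite nonempty sets $V_k$. By Lemma \ref{lem:sc} there is a
finite set $B_k$ such that $\chi_k=\frac1k\int_k^{2k}P_t1_{B_k}\,dt$ is at least
$3/4$ on $V_k$. We have $0<\chi_k\le1$, $\chi_k\in C_0(V)$ and
$|\Delta\chi_k|\le1/k$. Since $\chi_k$ is of the form $P_kf$ with $f\ge0$,
\eqref{eq:H} and \eqref{eq:sqrt} give
$\Gamma(\chi_k)\le4\Gamma(\sqrt{\chi_k})\le2/k+2\varphi(k)$. Take
$\zeta_k=\theta(\chi_k)$, where $\theta:[0,1]\to[0,1]$ is smooth, vanishes on
$[0,1/4]$, and equals $1$ on $[3/4,1]$. By Taylor's formula,
$|\Delta\zeta_k|+\Gamma(\zeta_k)\le C(|\Delta\chi_k|+\Gamma(\chi_k))$.
\end{proof}

\begin{lemma}\label{lem:widder}
Assume \eqref{eq:H} and the Feller property. Then every solution $u\ge0$ equals
$P_tu(0)$.
\end{lemma}

\begin{proof}
The function $K(t)=u(t)-P_tu(0)$ is a nonnegative solution with $K(0)=0$. Fix
$o\in V$ and $T>0$, and let
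\[
U(s)=\int_1^2p_{T-s+r}(o,\cdot)\,dr>0\qquad(0\le s\le T).
\]
Then $-\partial_sU=\Delta U\le p_{T-s+2}(o,\cdot)$. By \eqref{eq:H} and
\eqref{eq:sqrt}, $2\Gamma(\sqrt U)\le p_{T-s+2}(o,\cdot)+\varphi(1)U$. Moreover,
$\int K(s)p_{T-s+r}(o,\cdot)\dm\le K(T+r,o)$ by (M2). Hence
$K\cdot(U+\Gamma(\sqrt U))$ is integrable on $[0,T]\times V$. With $\zeta_k$
from Lemma \ref{lem:cutoff},
\[
\int K(T)U(T)\zeta_k\dm
=\int_0^T\!\!\int K\big(U\Delta\zeta_k+2\Gamma(U,\zeta_k)\big)\dm\,ds.
\]
From $\nabla U=(\nabla\sqrt U)^2+2\sqrt{U(x)}\,\nabla\sqrt U$ we obtain
$|\Gamma(U,\zeta_k)|\le2\Gamma(\sqrt U)+U\Gamma(\zeta_k)$. By dominated
convergence the right-hand side tends to $0$. Thus $K(T)=0$.
\end{proof}

\begin{lemma}\label{lem:feller}
If $G$ is complete and \eqref{eq:H} and \eqref{eq:growth} hold, then $G$ is
Feller.
\end{lemma}

\begin{proof}
The substitution $a=\varphi(s)$ shows that \eqref{eq:growth} means
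$\int_0^1\sqrt\varphi\,ds<\infty$. Fix $x\in V$ and write $p_s=p_s(x,\cdot)$.
Then $2\Gamma(\sqrt{p_s})\le\partial_sp_s+\varphi(s)p_s$, and $\int p_s\dm=1$ by
Lemma \ref{lem:sc}. Integrating over an arbitrary compact time interval and then
over $V$, we see that $2\cE(\sqrt{p_s})\le\varphi(s)$ for almost every $s$. For
such $s$ and the cut-off functions $\zeta_k$, the Cauchy-Schwarz inequality
gives
\[
|\partial_sP_s\zeta_k(x)|^2=\cE(p_s,\zeta_k)^2
\le4\cE(\sqrt{p_s})\int p_s\Gamma(\zeta_k)\dm
\le2\varphi(s)\|\Gamma(\zeta_k)\|_\infty.
\]
Therefore $\|P_t\zeta_k-\zeta_k\|_\infty\to0$ for each $t$. For $o\in V$ and $x$
outside the support of $\zeta_k$, this norm bounds $p_t(o,x)\mu(o)\zeta_k(o)$.
The claim follows.
\end{proof}

\begin{lemma}\label{lem:converse}
If all positive solutions satisfy \eqref{eq:LY}, then \eqref{eq:H} holds and $G$
is Feller.
\end{lemma}

\begin{proof}
For \eqref{eq:H}, apply \eqref{eq:LY} to $\eps+P_tf$ with finitely supported $f$
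and pass to the limit. Suppose that $p_{t_0}(o,y_n)\ge c>0$ for distinct
vertices $y_n$. We have $p_t(x,y_n)\le1/\mu(x)$, and the heat equation bounds
the time derivatives at each $x$. So a subsequence of $p_t(x,y_n)$ converges to
a solution $K$ with
\[
0\le K(t,x)\le1/\mu(x),\qquad K(0)=0,\qquad K(t_0,o)\ge c.
\]
Extend $K$ by $0$ to negative times. For every $s>0$, the function $1+K(t-s)$ is
a positive solution. Thus $L\log(1+K(t))\le\varphi(t+s)$. Letting $s\to\infty$
and using \eqref{eq:sqrt}, we get $2\Gamma(\sqrt{1+K})\le\partial_tK$. Hence
$K(t,x)$ increases to a finite limit $K_\infty(x)$, and $\Gamma(\sqrt{1+K})(x)$
is integrable in time. This forces $K_\infty$ to be constant. So $K$ is bounded,
and $K=0$ by Lemma \ref{lem:sc}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(iii) If $G$ is complete, then \eqref{eq:H} holds by Proposition \ref{prop:H}.
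This gives \eqref{eq:LY} for bounded positive solutions by Lemma \ref{lem:sc}.
If $G$ is also Feller, it gives \eqref{eq:LY} for all positive solutions by
Lemma \ref{lem:widder}. The converse follows from Lemmas \ref{lem:converse} and
\ref{lem:cutoff}.

(ii) Combine (iii) with Proposition \ref{prop:H} and Lemma \ref{lem:feller}.

(i) If $\inf\mu>0$, then $p_t(x,\cdot)\in\ell^1\subset C_0(V)$, so Proposition
\ref{prop:H} and Lemma \ref{lem:widder} apply. If $\sup\Deg<\infty$, then the
functions $(1-d(o,\cdot)/k)_+$ show that $G$ is complete. It is Feller because
$\Delta$ is a bounded operator on $C_0(V)$. Now use (iii).
\end{proof}

\subsection{An incomplete graph that satisfies \texorpdfstring{CD($F$;0)}{CD(F;0)}}
For the Bakry-\'Emery condition, incomplete birth-death chains were found by Hua
and M\"unch \cite{HM}. Here is an example for the nonlinear condition.

\begin{example}\label{exa:incomplete}
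Let $V=\Z$, $w_{n,n+1}=5^{-n}$ and $\mu(n)=15^{-n}$, so that
\[
\Delta v(n)=3^n\big[v(n+1)-v(n)+5(v(n-1)-v(n))\big].
\]
The function $u(t,n)=5^n$ is a positive solution with
$-\Delta\log u=4\cdot3^n\log5$. So \eqref{eq:LY} fails for every $\varphi$. We
show that CD($F$;0) nevertheless holds with $F(a)=a^2/205$.

A shift by $n$ multiplies $L$ by $3^n$ and $\Delta\Psi_{\Ups'}$ by $9^n$, so it
suffices to consider $x=0$. Let $\alpha=v(1)-v(0)$ and $\beta=v(-1)-v(0)$. Then
$Lv(0)=-\alpha-5\beta$, and the conditions $Lv(\pm1)\le Lv(0)$ read
\[
v(2)-v(1)\ge\alpha':=\tfrac13(16\alpha+5\beta),\qquad
v(-2)-v(-1)\ge\beta':=\tfrac15(3\alpha+16\beta).
\]
Since $\Delta\Psi_{\Ups'}(v)(0)$ increases with $v(\pm2)$, we may assume
equality in both. Then $\Delta\Delta v(0)=0$ and
\[
\Delta\Psi_{\Ups'}(v)(0)=3\Ups(\alpha')+15\Ups(-\alpha)+\tfrac{25}3\Ups(\beta')
+\tfrac53\Ups(-\beta)-6\Ups(\alpha)-30\Ups(\beta).
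\]
Jensen's inequality gives
$\frac35\Ups(\alpha')+\Ups(-\beta)\ge\frac85\Ups(2\alpha)$ and
$\frac{25}3\Ups(\beta')+5\Ups(-\alpha)\ge\frac{40}3\Ups(2\beta)$. Hence
$\Delta\Psi_{\Ups'}(v)(0)$ is at least
\[
\big[\tfrac85\Ups(2\alpha)+10\Ups(-\alpha)-6\Ups(\alpha)\big]
+\tfrac23\big[20\Ups(2\beta)+\Ups(-\beta)-45\Ups(\beta)\big].
\]
For $s\ge0$ we have $\Ups(2s)\ge4\Ups(s)$ and $\Ups(-s)\le s^2/2\le\Ups(s)$. So
the first bracket is at least $\alpha^2/5$, and the second is at least
$35\beta^2/2$ if $\beta\ge0$. If $\beta<0$, then by \eqref{eq:double} and
$\Ups(\beta)\le\beta(e^\beta-1)$ the second bracket is at least
\[
20(e^\beta-1)^2-5\beta(e^\beta-1)+\tfrac12\beta^2\ge\tfrac3{16}\beta^2.
\]
Altogether,
$\Delta\Psi_{\Ups'}(v)(0)\ge\alpha^2/5+\beta^2/8\ge(\alpha+5\beta)^2/205$.
\end{example}

\section{Sharp Li-Yau inequalities on Ricci-flat graphs}\label{sec:flat}

A $D$-regular graph is \emph{Ricci-flat} \cite{CY} if for each vertex $x$ there
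are maps $\eta_1,\dots,\eta_D$, defined at $x$ and its neighbors, such that
$\eta_1(y),\dots,\eta_D(y)$ are the neighbors of $y$ and
$\bigcup_j\{\eta_i(\eta_j(x))\}=\bigcup_j\{\eta_j(\eta_i(x))\}$ for every $i$.
Put
\[
x_i=\eta_i(x),\qquad x_{ij}=\eta_j(x_i).
\]
Row $i$ of the array $(x_{ij})$ lists the neighbors of $x_i$, and column $j$
lists the neighbors of $x_j$. Each row and each column contains $x$ exactly
once. So $x_{j^*j}=x$ defines a permutation $j\mapsto j^*$.

By \cite[Theorem 3.17]{DKZ}, such a graph satisfies CD($F_D$;0) with
\begin{align}\label{eq:FD}
F_D(a)=De^{-a/D}\Big[\Ups\Big(\frac{2a}D\Big)
+(D-1)\Ups\Big(-\frac{2a}{D(D-1)}\Big)\Big].
\end{align}
By \eqref{eq:double}, $F_D(a)\ge4D\sinh^2(a/2D)\ge a^2/D$. Theorem
\ref{thm:main} therefore gives
\begin{align}\label{eq:crude}
L\log u\le D/t
\end{align}
for all positive solutions. By Lemma \ref{lem:widder}, each of them is a
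pointwise limit of multiples of solutions of the form
\begin{align}\label{eq:special}
u=1+P_tf,\qquad f\ge0\text{ finitely supported}.
\end{align}
It suffices to prove our estimates for these. They are bounded, and they tend to
$1$ at infinity, uniformly on bounded time intervals.

\subsection{General Ricci-flat graphs}
Let $n=\lfloor D/2\rfloor$. In this subsection $C$ denotes constants that depend
only on $D$. For $v\in\R^V$ and $x\in V$ define the first and second differences
\[
\xi_i=v(x_i)-v(x),\qquad h_{ij}=v(x_{ij})-v(x_i)-v(x_j)+v(x),\qquad
h^j=(h_{ij})_i\in\R^D.
\]
The first differences at $x_j$ are the entries of $\xi+h^j$. The numbers
$m_j:=h_{j^*j}=-\xi_j-\xi_{j^*}$ have sum $2Lv(x)$, and they give the main
contribution to \eqref{eq:FD}. For a slowly varying function on $\Z^d$, the
entry $h_{jj}$ is about as large as $m_j$, but the maximum principle for $Lv$
does not detect this. We add a small penalty to $Lv$ that does.

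Let $0<\delta<1$ and $0<\eps\le\delta^2$. Let $\psi$ be the even $C^1$ function
with $\psi(0)=0$ and
\[
\psi'(s)=s/\delta\quad(0\le s\le\eps),\qquad
\psi'(s)=\big(\eps/\delta-\delta(s-\eps)\big)_+\quad(s\ge\eps).
\]
Then $0\le\psi\le\eps^2/\delta^3$, $|\psi'|\le\delta$, and $\psi''\ge-\delta$
almost everywhere. For $\xi,h\in\R^D$ put
\begin{align*}
\Theta(\xi)&=-\sum_i\xi_i+\sum_{i,k}\psi(\xi_i+\xi_k),\\
B(\xi,h)&=\Theta(\xi+h)-\Theta(\xi)-\sum_i\partial_i\Theta(\xi)\,(e^{h_i}-1).
\end{align*}
At the vertex $x$ we set $Q(x)=\Theta(\xi)$ and
$\cB(x)=\sum_je^{\xi_j}B(\xi,h^j)$. Since $\Theta$ is symmetric, $Q$ does not
depend on the labeling, and $Q(x_j)=\Theta(\xi+h^j)$. Clearly,
\begin{align}\label{eq:QL}
Lv\le Q\le Lv+D^2\eps^2/\delta^3.
\end{align}
If $v=\log u$ for a positive solution $u$, then
$\partial_t\xi_i=\sum_je^{\xi_j}(e^{h_{ij}}-1)$. Hence
\begin{align}\label{eq:Qevol}
\partial_tQ(x)=\sum_je^{\xi_j}\big(Q(x_j)-Q(x)\big)-\cB(x).
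\end{align}

\begin{lemma}\label{lem:key}
There are $\delta_0,c_0,C_0>0$, depending only on $D$, such that for
$\delta\le\delta_0$, $\eps\le\delta^2$ and all $v$ and $x$,
\[
\cB(x)\ge\min\Big\{c_0\eps^2,\ \frac{(Lv(x))_+^2}{n/2+C_0\delta}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(s,r)=\psi(s+r)-\psi(s)-\psi'(s)r$. Then
\[
B(\xi,h)=\sum_i\Big(1-2\sum_k\psi'(\xi_i+\xi_k)\Big)\Ups(h_i)
+\sum_{i,k}\Lambda(\xi_i+\xi_k,h_i+h_k).
\]
We have $\Lambda(s,r)=r^2/(2\delta)$ if $|s|+|r|\le\eps$, and always
$\Lambda(s,r)\ge-2\delta\min\{r^2,|r|\}$. Since $\min\{r^2,|r|\}\le e\Ups(r)$,
we obtain
\begin{align}\label{eq:Blower}
B(\xi,h)\ge(1-C\delta)\sum_i\Ups(h_i)
+\frac1{2\delta}\sum_{(i,k)\in\mathcal P}(h_i+h_k)^2
\end{align}
for any set $\mathcal P$ of pairs with $|\xi_i+\xi_k|+|h_i|+|h_k|\le\eps$. We
take $\delta_0$ so small that this factor $1-C\delta$, and those below, are at
least $1/2$.

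Assume $\cB(x)\le c_0\eps^2$. For a cycle $Z$ of $j\mapsto j^*$ of length $l$,
let
\[
f_Z=-\sum_{j\in Z}\xi_j=\frac12\sum_{j\in Z}m_j,\qquad
\cB_Z=\sum_{j\in Z}e^{\xi_j}B(\xi,h^j)\ge0.
\]
We shall prove
\begin{align}\label{eq:cycle}
(f_Z)_+^2\le\big(\tfrac12+C\delta\big)\cB_Z\ \text{ for even }l,\qquad
(f_Z)_+^2\le C\delta\,\cB_Z\ \text{ for odd }l.
\end{align}
There are at most $n$ even cycles, and $Lv(x)=\sum_Zf_Z$. So \eqref{eq:cycle}
and the Cauchy-Schwarz inequality prove the lemma.

The function $\vartheta(s)=\arctan e^{s/2}-\pi/4$ is odd and strictly
increasing. By \eqref{eq:double} and \eqref{eq:Blower},
\begin{align}\label{eq:theta}
\big(\vartheta(\xi_j)+\vartheta(\xi_{j^*})\big)^2
\le\big(e^{\xi_j/2}-e^{-\xi_{j^*}/2}\big)^2\le e^{\xi_j}\Ups(m_j)\le2c_0.
\end{align}
Let $A=\log(4D)$. Choose $c_0$ such that
$D\sqrt{2c_0}<\vartheta(A+1)-\vartheta(A)$ and $2e^{A+2}c_0\le1/9$.

\textbf{Case 1:} $|\xi_j|>A+1$ for some $j\in Z$. Going once around the cycle
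and using \eqref{eq:theta}, we see that the $\xi_j$, $j\in Z$, alternate in sign
and exceed $A$ in modulus. So $l$ is even, and $f_Z$ is the sum of the $m_j$
over the $l/2$ indices $j\in Z$ with $\xi_j>A$. Summing over these indices,
\[
\cB_Z\ge\frac{e^A}4\sum(m_j)_+^2\ge\frac{2D}l(f_Z)_+^2\ge2(f_Z)_+^2.
\]

\textbf{Case 2:} $|\xi_j|\le A+1$ for all $j\in Z$. For $j\in Z$ and all $i$ we
have $\Ups(h_{ij})\le2e^{A+1}c_0\eps^2$, so $|h_{ij}|\le\eps/3$. In particular
$|\xi_j+\xi_{j^*}|\le\eps/3$. We may thus use \eqref{eq:Blower} with
$\mathcal P=\{(i,i^*):i\in Z\}$. As $\Ups(s)\ge e^{-|s|}s^2/2$, this gives for
$j\in Z$
\[
B(\xi,h^j)\ge\frac{1-C\delta}2\Big(\sum_{i\in Z}h_{ij}^2+\frac{\sigma_j}\delta\Big),
\qquad\sigma_j=\sum_{i\in Z}(h_{ij}+h_{i^*j})^2.
\]
If $l$ is odd, an alternating sum around the cycle shows that
$2|m_j|\le\sqrt{l\sigma_j}$. This implies \eqref{eq:cycle}.

Let $l$ be even. A partial alternating sum gives
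$|m_j|\le|h_{ij}|+\sqrt{l\sigma_j}$ for $i\in Z$, hence
$m_j^2\le(1+l^2\delta)\big(h_{ij}^2+\sigma_j/(l\delta)\big)$. Summing over
$i\in Z$, we get $B(\xi,h^j)\ge(1-C\delta)\,l\,m_j^2/2$. Split $Z$ into its two
alternating classes $Z_+$ and $Z_-$, and fix $k\in Z_+$. Then
$\sum_{Z_\pm}m_j=f_Z$, and $\xi_j\ge\pm\xi_k-D\eps$ on $Z_\pm$. Consequently,
\[
\cB_Z\ge(1-C\delta)\,\frac l2\Big(e^{\xi_k}\sum_{Z_+}m_j^2
+e^{-\xi_k}\sum_{Z_-}m_j^2\Big)
\ge(1-C\delta)\big(e^{\xi_k}+e^{-\xi_k}\big)f_Z^2.
\]
This proves \eqref{eq:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $a(t)$ be the supremum of $t\,L\log u(t,x)$ over all $x$ and all solutions
\eqref{eq:special}. By \eqref{eq:crude}, $0\le a\le D$. For $T\ge T_0(D)$, Lemma
\ref{lem:key} applies with
\[
\delta=T^{-1/4},\qquad\eps=\frac DT\sqrt{2/c_0}.
\]
Set $N=n/2+C_0\delta$ and $\omega=D^2\eps^2/\delta^3\le CT^{-5/4}$. Let $y$
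solve $\dot y=-y^2/N$ with $y(T)=a(T)/T$. Then $y^2/N\le c_0\eps^2$ on $[T,2T]$.

Let $v=\log u$ with $u$ as in \eqref{eq:special}. We claim that $Q\le y+\omega$
on $[T,2T]\times V$. If not, then for some $\kappa>0$ the function
$Q-y-\omega-\kappa(t-T)$ has a positive supremum. It is attained at a point
$(t,x)$, because $Q\to0$ at infinity. By \eqref{eq:QL} we have $t>T$ and
$Lv(t,x)>y(t)$. Now \eqref{eq:Qevol} and Lemma \ref{lem:key} give
\[
0\le\partial_tQ-\dot y-\kappa\le-\cB+y^2/N-\kappa<0
\]
at this point, a contradiction.

Evaluating the claim at time $2T$ yields
\[
a(2T)\le\frac{2a(T)N}{a(T)+N}+2T\omega\le\frac{a(T)+n/2}2+CT^{-1/4}.
\]
So $b(t)=t^{1/4}(a(t)-n/2)$ satisfies $b(2T)\le2^{-3/4}b(T)+C$ for $T\ge T_0$.
Since $b\le D(2T_0)^{1/4}$ on $(0,2T_0]$, it is bounded above on $(0,\infty)$ by
a constant $C_D$. This is the asserted estimate. Optimality follows from the
last statement of Theorem \ref{thm:bessel}, because
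$2t\log(I_0(2t)/I_1(2t))\to1/2$ as $t\to\infty$.
\end{proof}

\subsection{Parallel Ricci-flat graphs}
We call $x_{j^*}$ the \emph{antipode} of $x_j$ at $x$.

\begin{definition}\label{def:parallel}
A Ricci-flat graph is \emph{parallel} if the maps $\eta_j$ can be chosen so
that, at every vertex $x$, the permutation $j\mapsto j^*$ is an involution and
$x_{i^*j}$ is the antipode of $x_{ij}$ at $x_j$ for all $i,j$. The number $n$ of
$2$-cycles of the involution is then independent of $x$. We call it the
\emph{type}.
\end{definition}

\begin{example}
Let $\{s_1,\dots,s_D\}$ be a symmetric generating set of a group, closed under
conjugation and not containing the identity. With $\eta_j(y)=ys_j$ we have
$s_{j^*}=s_j^{-1}$ and $x_{ij}=x_j(s_j^{-1}s_is_j)$. Conjugation commutes with
inversion, so the Cayley graph is parallel.
\end{example}

On a parallel graph we can estimate each direction separately, as in Hamilton's
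matrix Harnack inequality \cite{Ham}.

\begin{proposition}\label{prop:pair}
Let $u$ be a positive solution on a parallel Ricci-flat graph, and let $y'$ be
the antipode of $y$ at $x$. Then
\begin{align*}
u(t,y)\,u(t,y')&\ge\Big(\frac{I_1(2t)}{I_0(2t)}\Big)^2u(t,x)^2
&&\text{if }y'\ne y,\\
u(t,y)&\ge\tanh(t)\,u(t,x)&&\text{if }y'=y.
\end{align*}
\end{proposition}

We first collect some facts on $I_k=I_k(2t)$, $k\in\Z$. The heat kernel of $\Z$
is $e^{-2t}I_{j-k}$, and
\[
I_{-k}=I_k,\qquad\partial_tI_k=I_{k-1}+I_{k+1},\qquad I_{k-1}-I_{k+1}=kI_k/t.
\]
By the Karlin-McGregor formula \cite{KMcG}, each minor of
$(e^{-2t}I_{j-k})_{j,k}$ is the probability that independent walks reach
prescribed positions without colliding. So all minors are positive. Put
\[
J_k=(I_{k-1},I_k,I_{k+1}),\qquad T_k=I_k^2-I_{k-1}I_{k+1},\qquad
S_k=I_kI_{k+1}-I_{k-1}I_{k+2},
\]
and define linear forms on $\R^3$ by
\[
\lambda_k(a,b,c)=\det\big[(a,b,c),J_{k+1},J_k\big]=T_{k+1}a-S_kb+T_kc.
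\]
Then $T_k>0$ and
\begin{align}\label{eq:TP}
\lambda_k(J_k)=\lambda_k(J_{k+1})=0,\qquad\lambda_k(J_j)\ge0\quad(j\in\Z).
\end{align}
The ratios $\rho_k=I_{k-1}/I_k$ satisfy $\rho_{-k}=1/\rho_{k+1}$ and
$\rho_k-\rho_{-k}=k/t$. They increase strictly from $0$ to $\infty$, and
$\rho_0=I_1/I_0<1$. Note that $J_k/I_k=(\rho_k,1,\rho_{-k})$.

The next inequality is of Tur\'an type, cf.\ \cite{Bar}. We include a proof and
claim no novelty for it.

\begin{lemma}\label{lem:turan}
For all $k\in\Z$ we have $q_k:=\rho_k\rho_{-k}\ge\rho_0^2$.
\end{lemma}

\begin{proof}
The second difference $d_k=\rho_{k+1}-2\rho_k+\rho_{k-1}$ is even in $k$. So the
second difference of $J_k/I_k$ is $(d_k,0,d_k)$. Applying $\lambda_k$ and
\eqref{eq:TP} gives $d_k\ge0$. Since $q_k=q_{-k}=\rho_k/\rho_{k+1}$, we have
\[
d_k/\rho_k=1/q_k-2+q_{k-1},\qquad d_k/\rho_{-k}=1/q_k-2+q_{k+1}.
\]
Hence $q_{k+1}\ge q_{k-1}$ for $k\ge1$, and it remains to show $q_1\ge q_0$.
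Write $\rho=\rho_0$ and $\phi=t\rho^2(q_1-q_0)=t(1-\rho^4)-\rho$. As $t\to0$ we
have $q_1\to1/2$ and $q_0\to0$, so $\phi>0$ for small $t$. Moreover,
$\dot\rho=2-2\rho^2-\rho/t=(1-\rho^2)^2+\phi/t$. At a zero of $\phi$ this gives
\[
\dot\phi=1-\rho^4-\frac{1+3\rho^4}{1-\rho^4}(1-\rho^2)^2
=\frac{2\rho^2(1-\rho^2)^2}{1+\rho^2}>0.
\]
So $\phi$ has no first zero in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Let $u$ be as in \eqref{eq:special} and put $U=e^{Dt}u$, so that
$\partial_tU(x)=\sum_jU(x_j)$. Write $y=x_i$.

Suppose first that $i^*=i$. Then $x_{ii}=x$, and each $x_{ij}$ is its own
antipode at $x_j$. On pairs of this kind, $\nu(x,y)=U(y)\cosh t-U(x)\sinh t$
satisfies
\[
\partial_t\nu(x,y)=\sum_{j\ne i}\nu(x_j,x_{ij}).
\]
The right-hand side is a bounded, positivity preserving operator on
$\ell^\infty$. As $\nu$ is bounded on bounded time intervals and positive at
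$t=0$, it stays positive.

Now call $(y,x,y')$ a \emph{straight triple} if $y'\ne y$ is the antipode of $y$
at $x$. Let $g_t:(0,\infty)\to(0,\infty)$ be the decreasing, piecewise linear
interpolation of $g_t(\rho_k)=\rho_{-k}$. The \emph{excess} of the triple is
\[
z=\frac{u(t,y')}{u(t,x)}-g_t\Big(\frac{u(t,y)}{u(t,x)}\Big).
\]
By Lemma \ref{lem:turan}, the graph of $g_t$ lies in the convex set
$\{(a,b):a>0,\ ab\ge\rho_0^2\}$. It therefore suffices to prove that all
excesses are positive.

Let $\mathbf U=(U(y),U(x),U(y'))$, and choose $k$ with
$\rho_k\le U(y)/U(x)\le\rho_{k+1}$. Then $\mathbf U/U(x)-(0,0,z)$ is a convex
combination of $J_k/I_k$ and $J_{k+1}/I_{k+1}$. By \eqref{eq:TP}, $z>0$ implies
$\lambda_j(\mathbf U)>0$ for all $j$, whereas $z=0$ implies
$\lambda_k(\mathbf U)=0$.

The excess is continuous in time. It is positive whenever both $u(y)/u(x)$ and
$u(y')/u(x)$ exceed $\rho_0$. This holds for all triples when $t$ is small,
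because $\rho_0\to0$. On a bounded time interval it holds for all but finitely
many triples, because $u\to1$ at infinity. So, if the claim fails, there is a
first time $t_*>0$ at which some straight triple $(x_i,x,x_{i^*})$ has excess
$0$. Fix this triple and an index $k$ with $\lambda_k(\mathbf U)=0$ at time
$t_*$.

Let $0<t<t_*$. The vector $\partial_t\mathbf U$ is the sum of the corresponding
vectors of the triples $(x_{ij},x_j,x_{i^*j})$, all of which are straight. Let
$U_{-2},\dots,U_2$ be the values of $U$ at $x_{ii},x_i,x,x_{i^*},x_{i^*i^*}$.
Keeping only $j=i$ and $j=i^*$, we get
\begin{align}\label{eq:lambda}
\frac d{dt}\lambda_k(\mathbf U)\ge\dot\lambda_k(U_{-1},U_0,U_1)
+\lambda_k(U_{-2},U_{-1},U_0)+\lambda_k(U_0,U_1,U_2).
\end{align}
Differentiating the equalities in \eqref{eq:TP} shows that the right-hand side
is unchanged if $U_m$ is replaced by $Z_m=U_m-\alpha I_{k+m}-\beta I_{k+1+m}$.
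Since $T_k>0$, we can choose $\alpha,\beta\in\R$ so that $Z_{-1}=Z_0=0$ at time
$t$. Then $T_kZ_1=\lambda_k(\mathbf U)$ and
\begin{align*}
T_kZ_{-2}&=\lambda_{k-1}(U_{-2},U_{-1},U_0)>0,\\
T_{k+1}Z_2-S_{k+1}Z_1&=\lambda_{k+1}(U_0,U_1,U_2)>0.
\end{align*}
Thus \eqref{eq:lambda} gives
\[
\frac d{dt}\lambda_k(\mathbf U)
\ge\Big(\frac{\dot T_k-S_k}{T_k}+\frac{S_{k+1}}{T_{k+1}}\Big)\lambda_k(\mathbf U).
\]
The coefficient is bounded on $[t_*/2,t_*]$. By Gronwall's lemma,
$\lambda_k(\mathbf U)>0$ at time $t_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bessel}]
Take logarithms in Proposition \ref{prop:pair} and sum over the cycles of
$j\mapsto j^*$. On $\Z^n\times\{0,1\}^{D-2n}$ the heat kernel is a product of
factors $e^{-2t}I_k(2t)$ and of factors $e^{-t}\cosh t$ or $e^{-t}\sinh t$. So
$p_t(0,\cdot)$ gives equality at the vertex $0$. The positive solutions
$\eps+p_t(0,\cdot)$ with $\eps\to0$ show that the bound is optimal.
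\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

We use \cite[Theorem 6.1]{DKZ}, which rests on the chaining argument of
\cite{BHLLMY}. It states the following. Suppose that $\mu\le\mu_{\max}$ and
$w\ge w_{\min}>0$. Let $u$ be a positive solution with $L\log u\le\eta(t)$,
where $\eta\ge0$ is continuous on $(0,\infty)$. Then, for $0<t_1<t_2$,
\begin{align}\label{eq:chaining}
u(t_1,x_1)\le u(t_2,x_2)\exp\Big(\int_{t_1}^{t_2}\eta(t)\,dt
+\frac{2\mu_{\max}\,d(x_1,x_2)^2}{w_{\min}(t_2-t_1)}\Big).
\end{align}
Taking $\eta=\varphi$ extends the Harnack inequality of \cite[Theorem 1.2]{DKZ}
to all infinite graphs with such bounds for which Theorem \ref{thm:main} gives
\eqref{eq:LY}.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $n=\lfloor D/2\rfloor$, and let $\varphi$ be the relaxation function of
\eqref{eq:FD}. Since $F_D$ grows exponentially,
$\int_0^1\varphi\,dt=\int_{\varphi(1)}^\infty a\,da/F_D(a)<\infty$. By Theorems
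\ref{thm:main} and \ref{thm:flat} we may use \eqref{eq:chaining} with
\[
\eta(t)=\min\Big\{\varphi(t),\ \frac n{2t}+\frac{C_D}{t^{5/4}}\Big\}.
\]
The positive part of $\eta(t)-\frac n{2(1+t)}$ is integrable on $(0,\infty)$,
and its integral depends only on $D$. This proves the inequality for $t_1>0$,
and by continuity for $t_1=0$. The exponent is optimal because $t^{n/2}p_t(0,0)$
has a finite positive limit on $\Z^n\times\{0,1\}^{D-2n}$.
\end{proof}

\end{document}
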